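\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bu}{{\scriptstyle\,\bullet\,}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{\bf A convergent integrable full discretization of the (2+1)-dimensional modified Heisenberg ferromagnetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The (2+1)-dimensional modified Heisenberg ferromagnetic equation is discretized in all three independent variables. We first show that Hirota's method cannot discretize $y$ or $t$ while the third bilinear equation involves $x$ alone. Changing that equation gives a lattice with a Lax pair and $N$-soliton solutions, and the semi-discrete system of Xu, Yu and Chiang is a limit of it. We then prove that the lattice, solved from Goursat data, converges at second order to any solution that is analytic near a compact box. Neither the solution nor the box has to be small.
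\end{abstract}

{\bf keywords:} modified Heisenberg ferromagnetic system; Full discretization; Soliton interactions; Goursat problem; Convergence.

\section{Introduction}

A difference analogue of a soliton equation is expected to retain a Lax pair and multi-soliton solutions \cite{Suris}, and Hirota's bilinear method \cite{Hirota} is a standard way to find one. To use the analogue as an approximation, one must also know that its solutions converge. This paper treats both questions for the $(2+1)$-dimensional modified Heisenberg ferromagnetic (HF) system
\begin{equation}\label{HF}
u_t+u_{xy}+uw=0,\qquad v_t-v_{xy}-vw=0,\qquad w_x+(uv)_y=0 .
\end{equation}

Up to $t\to\mathrm{i}t$, system \eqref{HF} is the unreduced $(2+1)$-dimensional nonlinear Schr\"odinger (NLS) equation of Calogero, Degasperis and Zakharov \cite{CD,Zakharov}. It is a reduction of the anti-self-dual Yang--Mills equations, and its hierarchy is governed by a toroidal Lie algebra \cite{KIT,LMZ}.

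In Ref.~\cite{XYC}, Xu, Yu and Chiang discretized the variable $x$ in \eqref{HF} and in the resonant NLS equation. They inferred an $N$-soliton formula from the first few cases, and left the fully discrete versions for later work. Their resonant NLS lattice is a real form of the Ablowitz--Ladik lattice, whose time discretizations are known \cite{AL,Suris}. We therefore concentrate on \eqref{HF}.

Several related lattices have been studied. Toroidal soliton equations were discretized in bilinear form in \cite{KO,Ohta}, and Miwa shifts of the anti-self-dual Yang--Mills hierarchy appear in \cite{LZ}. For the Davey--Stewartson (DS) system, both space variables were discretized in \cite{GHL,TD}. A fully discrete DS system with Gram determinant solutions and a Lax pair was given in \cite{GHLT}. Convergence of integrable lattices was proved for hyperbolic Goursat problems in \cite{BMS}, and for an analytic Cauchy problem in \cite{BM}. Those theorems do not cover \eqref{HF}, whose Goursat problem loses a $t$-derivative. We know of no convergence theorem for an integrable discretization of \eqref{HF}.

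The lattice used below belongs to the discrete DS family. Its third bilinear equation is that of \cite{GHL} and its spatial linear problem is that of \cite{TD}, and we do not claim that it is algebraically inequivalent to the systems of \cite{GHLT,Ohta}. Our contribution is the following.
\begin{itemize}
\item The direct continuation of the method of \cite{XYC} to $y$ or $t$ is impossible (Theorem~\ref{T1}).
\item With steps $\eps,\delta,\eps\delta/2$ in $x,y,t$, the lattice tends exactly to the system of \cite{XYC} as $\delta\to0$. This also proves the $N$-soliton formula proposed there.
\item The lattice approximates \emph{every} analytic solution of \eqref{HF} on any compact box, with error $O(\eps^2+\delta^2/\eps^2)$. This is the main result (Theorem~\ref{T4}).
\end{itemize}

Section 2 contains the obstruction, the lattice and its solitons. Convergence is proved in section 3, and section 4 concludes.

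\section{(2+1)-dimensional modified HF equation}

\subsection{Bilinear form and an obstruction to discretization}

Under $u=G/F$, $v=H/F$, $w=2(\ln F)_{xy}$, system \eqref{HF} follows from
\begin{equation}\label{bil}
P(D)\,G\bu F=0,\qquad P(D)\,F\bu H=0,\qquad Q(D)\,F\bu F+GH=0,
\end{equation}
with $P=D_t+D_xD_y$ and $Q=D_x^2$. Here $D=(D_x,D_y,D_t)$ are Hirota's operators, so that $e^{aD_x}f\bu g=f(x+a)g(x-a)$. The semi-discrete system of \cite{XYC} is \eqref{bil} with
\begin{equation}\label{semi}
P=D_t\cosh\frac{\eps D_x}{2}+\frac2\eps D_y\sinh\frac{\eps D_x}{2},\qquad
Q=\frac{2}{\eps^2}(\cosh\eps D_x-1).
\end{equation}
In both cases $Q$ depends on $D_x$ alone, and it is tempting to discretize $y$ and $t$ by changing only $P$. We test this in the manner of \cite{Hie}.

Write $K_j=(k_j,l_j,\omega_j)$ and $\eta_j=k_jx+l_jy+\omega_jt+\eta_j^0$, where $P(K_j)=0$ and the phases $\eta_j^0$ are arbitrary. A system with two-soliton solutions has in particular the three-wave solutions
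\begin{equation}\label{three}
\begin{gathered}
F=1+b_{1}e^{\eta_1-\eta_3}+b_{2}e^{\eta_2-\eta_3},\\
G=e^{\eta_1}+e^{\eta_2}+b_3e^{\eta_1+\eta_2-\eta_3},\qquad H=e^{-\eta_3},
\end{gathered}
\end{equation}
with $b_1,b_2,b_3$ independent of the phases.

\begin{theorem}\label{T1}
Let $Q=Q(k)\not\equiv0$ be even and entire with $Q(0)=0$. Let $P$ be entire and vanish on an analytic graph $\Sigma:\omega=\Omega(k,l)$ over a rectangle, with $P_\omega\ne0$ on $\Sigma$. If \eqref{bil} has solutions \eqref{three} for a dense set of $(K_1,K_2,K_3)\in\Sigma^3$, then
\[\Omega=\Omega_0(k)+\Omega_1(k)\,l .\]
If $\Omega_1$ is not constant, then $P$ is not a finite sum of terms $c(k)\,l^i\omega^je^{al+b\omega}$ with $i=0$ in all terms ($y$ discrete) or with $j=0$ in all terms ($t$ discrete).
\end{theorem}

\begin{proof}
Put $Q_{ij}=Q(k_i-k_j)$. The third equation of \eqref{bil} gives $2b_1Q_{13}=2b_2Q_{23}=-1$ and $b_3=-2b_1b_2Q_{12}$. The coefficient of $e^{\eta_1+\eta_2-\eta_3}$ in the first equation then gives
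\[
Q_{12}P(K_1+K_2-K_3)+Q_{13}P(K_1-K_2+K_3)+Q_{23}P(K_2+K_3-K_1)=0 .
\]
By continuity this holds on all of $\Sigma^3$.

Take $k_1=k_2$, so that $Q_{12}=0$ and $Q_{13}=Q_{23}$. With $d=K_1-K_2$ we get $P(K_3+d)+P(K_3-d)=0$, first where $Q_{13}\neq0$ and then, by continuity, for all $K_3\in\Sigma$. Now set $K_3=K_1$ and let $l_2\to l_1$. The second-order term gives
\[P_{ll}+2\Omega_lP_{l\omega}+\Omega_l^2P_{\omega\omega}=0\quad\text{on }\Sigma .\]
Differentiating $P(k,l,\Omega)=0$ twice in $l$ shows that the left side equals $-P_\omega\Omega_{ll}$. Hence $\Omega_{ll}=0$.

Suppose that $P=\sum C_{ab}\,e^{al+b\omega}$ has the stated form and $\Omega_1$ is not constant. For all but countably many $k$, we have $\Omega_1(k)\neq0$ and the numbers $a+b\Omega_1(k)$ are distinct. Exponentials with distinct exponents are independent over polynomials, so each $C_{ab}$ vanishes on the line $\omega=\Omega_0+\Omega_1l$. Since $C_{ab}$ is a polynomial in only one of $l,\omega$, it is zero for these $k$. Thus $P\equiv0$, a contradiction.
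\end{proof}

The dispersion relation of \eqref{HF} is $\omega=-kl$, so the case of constant $\Omega_1$ is of no use. A full discretization of the form \eqref{bil} must therefore change $Q$.

\subsection{Integrable fully discrete analogue of modified HF equation}

Let $\eps,\delta>0$, and put $h=\eps\delta/2$ and $\kappa=\eps^2/2$. In \eqref{bil} we take
\begin{equation}\label{full}
\begin{aligned}
P&=\frac2h\sinh\frac{hD_t}{2}\cosh\frac{\eps D_x}{2}\cosh\frac{\delta D_y}{2}
+\frac{4}{\eps\delta}\cosh\frac{hD_t}{2}\sinh\frac{\eps D_x}{2}\sinh\frac{\delta D_y}{2},\\
Q&=\frac{2}{\eps^2}(\cosh\eps D_x-\cosh\delta D_y).
\end{aligned}
\end{equation}
As $\delta\to0$ at fixed $\eps$, these operators tend to \eqref{semi}. If $\eps\to0$ with $\gamma=\delta/\eps$ fixed, then $P\to D_t+D_xD_y$ and $Q\to D_x^2-\gamma^2D_y^2$, which is a DS system. The modified HF system is reached when $\gamma\to0$ as well.

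Set $x=n\eps$, $y=m\delta$, and let a tilde denote the shift $t\to t+h$. Omitted subscripts are $(n,m)$. The bilinear equations read
\begin{align}
\tilde G_{n,m}F_{n+1,m+1}+\tilde G_{n+1,m+1}F_{n,m}&=G_{n+1,m}\tilde F_{n,m+1}+G_{n,m+1}\tilde F_{n+1,m},\label{B1}\\
\tilde F_{n,m}H_{n+1,m+1}+\tilde F_{n+1,m+1}H_{n,m}&=F_{n+1,m}\tilde H_{n,m+1}+F_{n,m+1}\tilde H_{n+1,m},\label{B2}\\
F_{n,m+1}F_{n,m-1}-F_{n+1,m}F_{n-1,m}&=\kappa\,GH.\label{B3}
\end{align}
Introduce
\[
u=\frac{G}{F_{n,m+1}},\quad v=\frac{H}{F_{n,m-1}},\quad
A=\frac{\tilde F_{n,m+1}F_{n-1,m-1}}{F\,\tilde F_{n-1,m}},\quad
B=\frac{\tilde F_{n,m-1}F_{n-1,m+1}}{F\,\tilde F_{n-1,m}},
\]
and $\rho=1-\kappa uv$. Divide \eqref{B1} at $(n-1,m-1)$ and \eqref{B2} at $(n-1,m)$ by $F\tilde F_{n-1,m}$. Note also that \eqref{B3} means $\rho=F_{n+1,m}F_{n-1,m}/(F_{n,m+1}F_{n,m-1})$. We obtain the nonlinear form
\begin{subequations}\label{N}
\begin{align}
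A\tilde u-u_{n,m-1}&=Bu_{n-1,m}-\tilde u_{n-1,m-1},\label{N1}\\
B\tilde v-v_{n,m+1}&=Av_{n-1,m}-\tilde v_{n-1,m+1},\label{N2}\\
A_{n+1,m-1}\,\rho_{n,m-1}&=A\tilde\rho,\label{N3}\\
B_{n+1,m+1}\,\rho_{n,m+1}&=B\tilde\rho.\label{N4}
\end{align}
\end{subequations}
This is the fully discrete modified HF system. The role of $w$ is played by $(A-B)/(2h)$.

\begin{theorem}\label{T2}
System \eqref{N} is equivalent to the compatibility of
\begin{align*}
\psi_{n+1,m+1}&=\psi+u\phi,&
\tilde\psi&=B\psi_{n,m+1}+\psi_{n,m-1}+C\phi_{n,m-1},\\
\phi_{n+1,m-1}&=\phi+\kappa v\psi,&
\tilde\phi&=A\phi_{n,m-1}+\phi_{n,m+1}+\kappa E\psi_{n,m+1},
\end{align*}
where $C=u_{n,m-1}-A\tilde u$ and $E=v_{n,m+1}-B\tilde v$.
\end{theorem}

\begin{proof}
Let the subscript $\pm$ stand for $(n,m\pm1)$ and a prime for $(n+1,m+1)$. The two ways of computing $\tilde\psi'$ give
\[B'(\psi_++u_+\phi_+)+\psi_-+u_-\phi_-+C'(\phi_++\kappa v_+\psi_+)\]
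and
\[B\psi_++\psi_-+C\phi_-+\tilde u\,(A\phi_-+\phi_++\kappa E\psi_+).\]
The coefficients of $\psi_-$ and $\phi_-$ agree identically. Those of $\phi_+$ agree if and only if $B'u_++C'=\tilde u$, which is \eqref{N1} at $(n+1,m+1)$. Given this, those of $\psi_+$ agree if and only if $B'\rho_+=B\tilde\rho$, which is \eqref{N4}. The symmetry $m\to-m$, $\psi\leftrightarrow\phi$, $u\leftrightarrow\kappa v$, $A\leftrightarrow B$ gives \eqref{N2} and \eqref{N3} from $\tilde\phi_{n+1,m-1}$.
\end{proof}

\subsection{$N$-soliton solution to the fully discrete system}

The solutions are determinants of Toda molecule type \cite{Hirota}.

\begin{theorem}\label{T3}
Let $f$ be any solution of $\tilde f_{n,m}+\tilde f_{n+1,m+1}=f_{n+1,m}+f_{n,m+1}$. Put $\tau_0=1$ and
\[
\tau_N=\kappa^{-N(N-1)/2}\det\big(f_{n+i-j,\;m+i+j-N+1}\big)_{0\le i,j<N}.
\]
Then $(F,G,H)=(\tau_N,\tau_{N+1},\tau_{N-1})$ solves \eqref{B1}--\eqref{B3} for every $N\ge1$.
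\end{theorem}

\begin{proof}
Eq.~\eqref{B3} is Jacobi's identity for the matrix of $\tau_{N+1}$. Eq.~\eqref{B2} is \eqref{B1} with $N$ lowered by one. It therefore suffices to prove \eqref{B1} for $N\ge0$.

Fix $n,m$ and put $f^{ij}=f_{n+1+i-j,\,m-N+i+j}$ and $g^{ij}=\tilde f_{n+i-j,\,m-N+i+j}$. The linear equation says $f^{ij}+f^{i,j+1}=g^{ij}+g^{i+1,j}$. So there is an array $\Phi$ with
\[f^{ij}=\Phi_{ij}+\Phi_{i+1,j},\qquad g^{ij}=\Phi_{ij}+\Phi_{i,j+1}.\]
Let $[f]_a^{ij}$ and $[g]_a^{ij}$ be the $a\times a$ minors on consecutive rows and columns starting at $(i,j)$. Then \eqref{B1} is
\begin{equation}\label{four}
[g]_{N+1}^{00}[f]_N^{11}+[g]_{N+1}^{10}[f]_N^{01}=[f]_{N+1}^{00}[g]_N^{11}+[f]_{N+1}^{01}[g]_N^{10}.
\end{equation}
Border $\Phi$ by a first row and a first column, both labelled $*$, with $M_{**}=0$ and $M_{i*}=M_{*i}=(-1)^i$, and call the result $M$. Adding neighbouring rows or columns shows that
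\begin{align*}
[f]_a^{ij}&=(-1)^i\det M[i,\dots,i+a\,;\ *,j,\dots,j+a-1],\\
[g]_a^{ij}&=(-1)^j\det M[*,i,\dots,i+a-1\,;\ j,\dots,j+a].
\end{align*}
Identity \eqref{four} is polynomial in $\Phi$. We may therefore assume that the block of $M$ with indices $1,\dots,N$ has determinant $\Delta\neq0$. Let $S$ be its $3\times3$ Schur complement, indexed by $*,0,e$ with $e=N+1$. The four minors on the left of \eqref{four} are, in order,
\[
(-1)^N\Delta\det S[*,0;0,e],\quad -(-1)^N\Delta S_{e*},\quad \Delta\det S[*,e;0,e],\quad \Delta S_{0*}.
\]
By expansion of $\det S$ along its first column, the left side is
\[\Delta^2\big(S_{**}\det S[0,e;0,e]-\det S\big).\]
Transposing $M$ exchanges the two sides of \eqref{four} and leaves this expression unchanged.
\end{proof}

Now take $f=\sum_je^{\eta_j}$, a finite sum with
\[
\tanh\frac{h\omega_j}{2}=-\tanh\frac{\eps k_j}{2}\tanh\frac{\delta l_j}{2}.
\]
The Cauchy--Binet and Vandermonde formulas give
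\begin{equation}\label{tau}
\tau_N=\sum_{|I|=N}\ \prod_{\substack{i,j\in I\\ i<j}}a_{ij}\ \exp\sum_{j\in I}\eta_j ,
\end{equation}
where $a_{ij}=-2Q(K_i-K_j)$, that is,
\[a_{ij}=-\frac4{\eps^2}\big[\cosh\eps(k_i-k_j)-\cosh\delta(l_i-l_j)\big].\]

To reach Hirota's form, take $2N$ waves with all $a_{ij}\ne0$. Put $\varsigma_j=1$ for $j\le N$ and $\varsigma_j=-1$ for $j>N$. Describe $I$ by $\mu_j\in\{0,1\}$, where $\mu_j=1$ means $j\in I$ for $j\le N$, and $j\notin I$ for $j>N$. Divide $F,G,H$ by the term with $I=\{N+1,\dots,2N\}$, which is a symmetry of \eqref{bil}. After a shift of the phases, $F$, $G$ and $H$ become
\begin{equation}\label{Nsol}
\sum_{\sum\varsigma_j\mu_j=s}\ \prod_{i<j}a_{ij}^{\varsigma_i\varsigma_j\mu_i\mu_j}\ \exp\sum_{j=1}^{2N}\varsigma_j\mu_j\eta_j,\qquad s=0,\,1,\,-1,
\end{equation}
respectively.

All quantities here are analytic in $\delta$ at $0$. Set $\eps=1$, $\beta_j=e^{k_j}$, $\beta_j'=e^{-k_{N+j}}$, and let $\delta\to0$. For $i,j\le N$ we find
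\[
\beta_j=\frac{2l_j-\omega_j}{2l_j+\omega_j},\qquad
a_{ij}=-\frac{2(\beta_i-\beta_j)^2}{\beta_i\beta_j},\qquad
a_{i,N+j}^{-1}=-\frac{\beta_i\beta_j'}{2(\beta_i\beta_j'-1)^2},
\]
and $a_{N+i,N+j}$ is $a_{ij}$ with $\beta'$ in place of $\beta$. Thus \eqref{Nsol} becomes the $N$-soliton formula proposed in \cite{XYC}, which is therefore valid for all $N$.

\subsection{Soliton propagation and interaction}

Let the parameters be real, with $\eps|k_i-k_j|>\delta|l_i-l_j|$ for $i\neq j$. Then all $a_{ij}$ are negative. The terms of \eqref{tau} have a common sign, so the solution has no singularities.

Consider a limit in which two terms $I=R\cup\{i\}$ and $I=R\cup\{j\}$ of $F$ keep a fixed ratio and dominate all the others. By \eqref{B3},
\[
\frac{GH}{F^2}\to\frac{a_{ij}}4\,\mathrm{sech}^2\frac12\Big(\eta_i-\eta_j+\sum_{r\in R}\ln\frac{a_{ir}}{a_{jr}}\Big).
\]
We call this line soliton $[i,j]$. Its amplitude and direction do not depend on $R$. When $[1,3]$ crosses $[2,4]$ in $\tau_2$, the set $R$ changes between $\{4\}$ and $\{2\}$. The interaction is elastic, with phase shift $\pm\ln(a_{12}a_{34}/a_{14}a_{23})$. For $\tau_1$ with three waves in general position, the solitons $[1,2]$, $[2,3]$, $[1,3]$ meet at a junction, which describes fusion or fission.

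\section{Convergence of the fully discrete system}

\subsection{Goursat problem}

The modes $e^{\mathrm{i}(kx+ly)}$ of $u_t+u_{xy}=0$ grow like $e^{klt}$, so the initial value problem in $t$ is ill posed in Sobolev spaces. We prescribe data on the planes $x=0$ and $y=0$ instead.

Let $\mathcal B=[0,X]\times[-Y,Y]\times[-T,T]$. Let $(U,V,W)$ be a smooth real or complex solution of \eqref{HF} in an open box containing $\mathcal B$. Assume that for some $\nu\in(1,2)$ and all $i,j,r$,
\begin{equation}\label{Gev}
|\partial_x^i\partial_y^j\partial_t^r(U,V,W)|\le C_{ij}^{\,r+1}(r!)^\nu .
\end{equation}
Every solution that is real analytic near $\mathcal B$ satisfies this Gevrey condition in a slightly larger box. The lattice data are
\begin{equation}\label{data}
\begin{gathered}
u=U,\quad v=V\qquad\text{for } n=0\text{ and for } m=0,\\
A_{0,m}=1+hW(-\tfrac\eps2,m\delta,t),\qquad B_{0,m}=1-hW(-\tfrac\eps2,m\delta,t).
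\end{gathered}
\end{equation}
Put $n_*=\lfloor X/\eps\rfloor$ and $m_*=\lfloor Y/\delta\rfloor$. We work on the sites
\[\mathcal D=\{(n,m):\ 0\le n\le n_*,\ |m|\le m_*+n_*-n\}.\]

System \eqref{N} is an explicit recursion on $\mathcal D$. Eqs.~\eqref{N3}--\eqref{N4} give $A,B$ at level $n$ from level $n-1$. Eqs.~\eqref{N1}--\eqref{N2} then give $u,v$ at level $n$, moving outwards from $m=0$. The only denominators are values of $\rho$, $A$ and $B$.

Give $u,v$ the rank $4n+|m|$ and $A,B$ the rank $4n+|m|-2$. Each step uses values of smaller rank, at times differing by at most $h$. Hence a value at time $t$ depends only on times within $h(4n_*+m_*+2)=O(\eps+\delta)$ of $t$.

\begin{theorem}\label{T4}
Put $\mathcal E=\eps^2+\delta^2/\eps^2$. There are $\mathcal E_0,C>0$, depending only on the solution and the box, with the following property. If $\mathcal E\le\mathcal E_0$, the recursion \eqref{N}, \eqref{data} is well defined at all points $(n\eps,m\delta,t)\in\mathcal B$, and at these points
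\[
|u-U|+|v-V|+\Big|\frac{A-B}{2h}-W\big((n-\tfrac12)\eps,m\delta,t\big)\Big|\le C\mathcal E .
\]
In particular, the error is $O(\eps^2)$ for $\delta=\eps^2$.
\end{theorem}

The rest of the section proves this theorem. We take $\mathcal E$ so small that $\gamma=\delta/\eps\le\frac14$ and $\eps\le\frac12$, and we note that $\delta=\eps\gamma\le\mathcal E/2$. All lattice functions are regarded as functions of a real variable $t$.

\subsection{Consistency}

Write $A=1+h\alpha$, $B=1-h\beta$, $p=uv$, and define
\[
\nabla^\pm e=\frac{\tilde e-e_{n,m\mp1}}{\delta},\qquad
\mathcal L^\pm e=\frac{\tilde e-e_{n,m\mp1}-e_{n-1,m}+\tilde e_{n-1,m\mp1}}{\eps\delta}.
\]
Since $\eps\delta=2h$ and $\kappa/(\eps h)=1/\delta$, system \eqref{N} is exactly
\begin{subequations}\label{S}
\begin{align}
&\mathcal L^+u+\tfrac12(\alpha\tilde u+\beta u_{n-1,m})=0,\label{S1}\\
&\mathcal L^-v-\tfrac12(\beta\tilde v+\alpha v_{n-1,m})=0,\label{S2}\\
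&\frac{\alpha_{n+1,m-1}-\alpha}{\eps}+\nabla^+p-\frac\eps2(\alpha_{n+1,m-1}\,p_{n,m-1}-\alpha\tilde p)=0,\label{S3}\\
&\frac{\beta_{n+1,m+1}-\beta}{\eps}-\nabla^-p-\frac\eps2(\beta_{n+1,m+1}\,p_{n,m+1}-\beta\tilde p)=0.\label{S4}
\end{align}
\end{subequations}
We abbreviate this as $\mathcal Lz+\mathcal N(z)=0$ with $z=(u,v,\alpha,\beta)$, where $\mathcal L$ collects the first term of each line. We have
\[\nabla^\pm p=\tilde v\,\nabla^\pm u+u_{n,m\mp1}\nabla^\pm v.\]
So $\mathcal N$ is a cubic polynomial, with coefficients bounded by $1$, in shifted values of
\begin{equation}\label{eight}
u,\quad v,\quad \nabla^\pm u,\quad \nabla^\pm v,\quad \alpha,\quad\beta .
\end{equation}

The choice $\alpha=\beta=W$ leaves a residual of size $\eps+\gamma$, so we correct it. Let
\[
d=\int_{-\eps/2}^x\Big(\gamma W_y-\frac\eps2(UV)_t\Big)\,dx'=O(\eps+\gamma).
\]
Define $z^\circ=(U,V,W+d,W-d)$, with the first two entries sampled at $x=n\eps$ and the last two at $x=(n-\frac12)\eps$. Then $z^\circ$ takes the data \eqref{data}. We claim that
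\begin{equation}\label{res}
R:=\mathcal Lz^\circ+\mathcal N(z^\circ)=O(\mathcal E).
\end{equation}

At the centre of its cell, $\mathcal L^\pm$ is a combination of central difference quotients and averages, as in \eqref{full}. It therefore equals $\partial_t\pm\partial_x\partial_y+O(\eps^2)$. Moving a point of evaluation by $\delta$ in $y$ or by $h$ in $t$ costs $O(\delta)$. Hence the residual of \eqref{S1} is
\[U_t+U_{xy}+UW+\tfrac12d\,(\tilde U-U_{n-1,m})+O(\eps^2+\delta)=O(\mathcal E),\]
and \eqref{S2} is treated in the same way.

The last terms of \eqref{S3} and \eqref{S4} are $O(\eps^2)$. Up to $O(\eps^2+\delta)$, the other terms are, at $x=n\eps$,
\[
(\partial_x\mp\gamma\partial_y)(W\pm d)+\Big(\partial_y\pm\frac\eps2\partial_t\Big)(UV)=-\gamma d_y=O(\delta+\gamma^2).
\]
This proves \eqref{res}.

Write the Taylor remainders in integral form. Then $R/\mathcal E$ is a fixed finite sum, with bounded coefficients, of products of averages of derivatives of $U,V,W$ and $d/(\eps+\gamma)$. So $R/\mathcal E$ obeys Gevrey bounds of order $\nu$ in $t$, uniformly in $n,m,\eps,\delta$. The same is true of the quantities \eqref{eight} formed from $z^\circ$.

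\subsection{Stability}

We use a radius of regularity that shrinks as the recursion advances, a device familiar from the Cauchy--Kovalevskaya theory (cf.\ \cite{BM}). Each quantity is assigned a \emph{height}:
\begin{itemize}
\item $u_{n,m}$ and $v_{n,m}$ have height $\eps n+\delta|m|$;
\item $\alpha_{n,m}$ and $\beta_{n,m}$ have height $\eps(n-\frac12)+\delta|m|$ for $n\ge1$, and $0$ for $n=0$;
\item $\nabla^\pm u$ and $\nabla^\pm v$ have height $\eps(n+\frac14)+\delta\max(|m|,|m\mp1|)$;
\item an equation of \eqref{S} has the height of the value that it determines.
\end{itemize}
All heights lie in $[0,L]$ with $L=X+Y+1$. Because $\delta\le\eps/4$, inspection of \eqref{S} shows that \emph{no factor in $\mathcal N$ is higher than the equation in which it occurs}.

Fix $\sigma\in(\frac12,\frac1\nu)$, and let $\hat f(\xi)=\frac1{2\pi}\int fe^{-\mathrm{i}\xi t}dt$. For a finite family $f=(f_i(t))$ with heights $s_i$, and for $\mu\ge0$, put
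\[
\|f\|_\mu=\int_{\mathbb R}e^{L|\xi|^\sigma}\max_i\big(e^{-\lambda s_i}|\hat f_i(\xi)|\big)\,d\xi,\qquad \lambda=\mu+|\xi|^\sigma .
\]
This norm is invariant under shifts in $t$, and it does not increase when heights are raised. Since $|\xi|^\sigma$ is subadditive, families with the same heights satisfy
\begin{equation}\label{alg}
\|fg\|_\mu\le\|f\|_0\|g\|_\mu,\qquad \sup|f|\le\|f\|_0\le e^{\mu L}\|f\|_\mu .
\end{equation}
Let $\tn{z}_\mu$ be the sum of the norms of the eight families \eqref{eight}. For a right-hand side $f$ of \eqref{S}, let $\|f\|_\mu$ be the sum of the norms of its four components.

Because $2\sigma>1$, there is $\mu_0\ge2$ such that $|\xi|/\lambda^2\le\frac14$ for all $\xi$ whenever $\mu\ge\mu_0$.

\begin{lemma}\label{L1}
Let $\mu\ge\mu_0$. Suppose that $\mathcal Lz=f$ on $\mathcal D$, that $z=0$ for $n=0$, and that $u=v=0$ for $m=0$. Then
\[\tn{z}_\mu\le12\,(\eps+\mu^{-1})\,\|f\|_\mu .\]
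\end{lemma}

\begin{proof}
Fix $\xi$ and put $\zeta=e^{\mathrm{i}h\xi}$ and $r=\eps\lambda$. For a family of Fourier transforms, write $[\,\cdot\,]$ for the maximum of $e^{-\lambda s}|\cdot|$, where $s$ is the height. We use the bound $\sum_{k\ge0}ce^{-kc\lambda}\le c+\lambda^{-1}$ for $c>0$.

Consider first $\mathcal L^+u=f$. Let $Z_{n,m}=(\zeta\hat u_{n,m}-\hat u_{n,m-1})/\delta$ be the transform of $\nabla^+u$. Give it the height $\eps n+\delta\max(|m|,|m-1|)$ of the equation. Summing outwards from $m=0$, and using $|\zeta|=1$, we get
\begin{equation}\label{e1}
[\hat u]\le(\delta+\lambda^{-1})[Z]\le\lambda^{-1}(1+r)[Z].
\end{equation}
The equation itself reads
\[
Z_{n,m}=\zeta^{-1}Z_{n-1,m}+\frac{\zeta^{-1}-\zeta}{\delta}\,\hat u_{n-1,m-1}+\eps\hat f_{n,m},
\]
and $|\zeta^{-1}-\zeta|/\delta\le2h|\xi|/\delta=\eps|\xi|$. The height of $\hat u_{n-1,m-1}$ is below that of $Z_{n,m}$ by at least $\eps$. Summing from $n=0$ and using \eqref{e1}, we obtain
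\begin{align*}
[Z]&\le\frac{\eps|\xi|}{e^{r}-1}[\hat u]+(\eps+\lambda^{-1})[\hat f]\\
&\le\frac{|\xi|}{\lambda^2}\,\frac{r(1+r)}{e^r-1}\,[Z]+(\eps+\lambda^{-1})[\hat f].
\end{align*}
Since $r(1+r)\le2(e^r-1)$, the first term is at most $\frac12[Z]$. Hence
\[[Z]\le2(\eps+\mu^{-1})[\hat f].\]
Both $[\hat u]$ and $[\widehat{\nabla^+u}]$ are at most $[Z]$.

For the other difference we have
\[
\widehat{\nabla^-u}_{n,m-1}=-\zeta^{-1}Z_{n,m}+\frac{\zeta-\zeta^{-1}}{\delta}\,\hat u_{n,m-1}.
\]
The left side is higher than both terms on the right by at least $\eps/4$. Using \eqref{e1} and $r(1+r)e^{-r/4}\le12$, we get
\[
[\widehat{\nabla^-u}]\le\Big(1+\frac{|\xi|}{\lambda^2}\,r(1+r)e^{-r/4}\Big)[Z]\le4[Z].
\]
The three families together are thus bounded by $12(\eps+\mu^{-1})[\hat f]$. The equation $\mathcal L^-v=f$ reduces to this case under $m\to-m$.

The equations for $\alpha$ and $\beta$ are solved by summing along diagonals. The heights of successive equations on a diagonal differ by at least $\eps-\delta\ge\eps/2$. Hence $[\hat\alpha]$ and $[\hat\beta]$ are at most $(\eps+2\lambda^{-1})$ times the corresponding $[\hat f]$. Multiplying all the bounds by $e^{L|\xi|^\sigma}$ and integrating completes the proof.
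\end{proof}

\subsection{Proof of the convergence theorem}

Choose $T<T_1<T_2$ inside the time interval of the solution. Choose a cutoff $\chi(t)$ of Gevrey order $\nu$ that has compact support in this interval and equals $1$ on $[-T_2,T_2]$. Such cutoffs exist because $\nu>1$.

Functions with a fixed compact support and uniform Gevrey bounds of order $\nu$ have Fourier transforms that are uniformly $O(e^{-c|\xi|^{1/\nu}})$. This follows by repeated integration by parts. Since $\sigma<1/\nu$, section 3.2 gives
\[
\tn{\chi z^\circ}_0\le C_0,\qquad \|\chi R\|_\mu\le\|\chi R\|_0\le C_0\mathcal E,
\]
with $C_0$ independent of $\mu,\eps,\delta$.

Let $\tn{e}_0\le1$ and $\tn{e'}_0\le1$. In each monomial of $\mathcal N$, raise the height of every factor to that of the equation. Then \eqref{alg} gives
\[
\|\mathcal N(\chi z^\circ+e)-\mathcal N(\chi z^\circ+e')\|_\mu\le C_1\tn{e-e'}_\mu .
\]
Here $C_1$ depends only on $C_0$, and in particular not on $\mu$. Now fix $\mu\ge\max(\mu_0,48C_1)$. Take $\mathcal E_0$ so small that $48C_1\eps\le1$ and $24e^{\mu L}C_0\mathcal E\le1$.

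Let $\mathcal L^{-1}$ denote the solution operator with the zero data of Lemma~\ref{L1}. Consider the map
\[
e\mapsto\mathcal L^{-1}\big(\mathcal N(\chi z^\circ)-\mathcal N(\chi z^\circ+e)-\chi R\big)
\]
on the closed ball $\tn{e}_\mu\le24C_0\mathcal E$. By \eqref{alg}, $\tn{e}_0\le1$ on this ball. By Lemma~\ref{L1}, the map has Lipschitz constant at most $\frac12$, and it sends $0$ to a point of norm at most $12C_0\mathcal E$. So it has a fixed point $e$ in the ball, and
\begin{equation}\label{err}
\sup|e|\le24e^{\mu L}C_0\mathcal E .
\end{equation}

Decrease $\mathcal E_0$ so that $h\le T_2-T_1$. For $|t|\le T_1$ the cutoff equals $1$ at both $t$ and $t+h$. Hence $z=\chi z^\circ+e$ satisfies
\[\mathcal Lz+\mathcal N(z)=\mathcal Lz^\circ+\mathcal N(z^\circ)-R=0\]
there, and it takes the data \eqref{data}. As $z$ is uniformly bounded, $A$, $B$ and $\rho$ equal $1+O(\eps^2)$ and do not vanish for small $\mathcal E_0$.

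For small $\mathcal E_0$, the values with $|t|\le T$ depend only on times in $(-T_1,T_1)$. By induction on the rank, the recursion is well defined for these values and reproduces $z$. Finally, $(A-B)/(2h)=(\alpha+\beta)/2$, and $d$ cancels in this average. Theorem~\ref{T4} now follows from \eqref{err}.\hfill$\square$

\section{Conclusions}

The semi-discrete modified HF system of \cite{XYC} is a limit of the fully discrete integrable system \eqref{N}. The change in the third bilinear equation is unavoidable within the class \eqref{bil}. It destroys neither the soliton solutions nor the continuum limit: with $\delta=\eps^2$, the lattice approximates to second order every solution that is smooth in $x,y$ and of Gevrey order less than $2$ in $t$.

Two restrictions remain. The convergence theorem does not cover solutions that are only $C^\infty$ in $t$. Also, the relation $h=\eps\delta/2$ prevents the substitution $t\to\mathrm{i}t$ on a real lattice, so a scheme preserving the complex conjugation reduction of the $(2+1)$-dimensional NLS equation is not obtained here.

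\end{document}
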